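\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of toroidalization]{A short proof of the toroidalization of finite actions on klt singularities}
\author{Claude}
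\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moraga's theorem that a finite group acting on a klt singularity has a normal abelian subgroup of bounded index which acts torically along log canonical places of an invariant boundary. The proof covers generalized pairs. Its main step is that a large finite group acting on a rationally connected log Calabi--Yau pair, with quotient of bounded index, almost preserves a rationally connected log canonical place. This place is found by the pigeonhole principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Jordan's theorem, a finite subgroup of ${\rm GL}_n$ in characteristic zero has a diagonalizable subgroup whose index is bounded in terms of $n$. This fact has several counterparts in birational geometry. Prokhorov and Shramov~\cite{PS16} deduced from the boundedness of Fano varieties, now a theorem of Birkar~\cite{Bir21}, that finite groups acting on rationally connected varieties are almost abelian. The regional fundamental group of a klt singularity is finite~\cite{Xu14,Bra21}, and it is almost abelian by~\cite{BFMS22}. In~\cite{Mor21}, Moraga recovered the diagonalization as well: on a suitable model over a klt singularity, the abelian subgroup acts by rescaling local equations of log canonical places. The purpose of this article is to give a short proof of his theorem.

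\subsection{The toroidalization theorem}
The following is~\cite[Theorem 1]{Mor21}. The rank of a finite group is its least number of generators.

\begin{introthm}\label{thm:main}
For each positive integer $n$ there is a constant $c(n)$ with the following property. If $G\leqslant\Aut(X,x)$ is a finite group acting on a klt singularity of dimension $n$, then we can find
\begin{enumerate}
\item[(i)] a normal abelian subgroup $A\triangleleft G$, of index at most $c(n)$ and of rank $r\leq n$,
\item[(ii)] a $G$-invariant boundary $B$ with $(X,B;x)$ log canonical, and
\item[(iii)] an $A$-equivariant projective birational morphism $\pi\colon Y\to X$,
\end{enumerate}
for which:
\begin{enumerate}
\item the exceptional locus of $\pi$ is the union of $r$ prime divisors $E_1,\dots,E_r$,
\item the $E_i$ are $A$-invariant log canonical places of $(X,B)$,
\item $E_1\cap\dots\cap E_r\neq\emptyset$,
\item some component $Z$ of this intersection is $A$-invariant,
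\item $(Y,E_1+\dots+E_r)$ is log smooth, hence formally toric, at the generic point $\eta_Z$,
\item the action of $A$ on $Z$ is trivial, and
\item $A<\gm^r\leqslant\Aut(Y,E_1+\dots+E_r,\eta_Z)$.
\end{enumerate}
\end{introthm}

Condition (7) refers to the formal germ at $\eta_Z$. It says that $\widehat{\oo}_{Y,\eta_Z}=\kk(Z)[[z_1,\dots,z_r]]$, where $E_i=\{z_i=0\}$, and that $A$ is a subgroup of the torus rescaling the $z_i$. For $r=0$, we read $Z=Y=X$. A curve has no exceptional divisors, so for $n=r=1$ we read (1) as $Y=X$ and $E_1=\{x\}$. In Theorem~\ref{thm:gen}, we prove the version for generalized pairs, in which $B$ is moreover a bounded complement~\cite[Theorem 8.1]{Mor21}.

\subsection{Rationally connected log canonical places}
We derive Theorem~\ref{thm:main} from a projective statement, which is a special case of Theorem~\ref{thm:place}.

\begin{introthm}\label{thm:intro-place}
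For positive integers $n$ and $N$ there is a constant $c(n,N)$ with the following property. Let $(X,B)$ be a rationally connected log Calabi--Yau pair of dimension $n$. Let $G\leqslant\Aut(X,B)$ be a finite group whose quotient pair $(\bar X,\bar B)$ satisfies $N(K_{\bar X}+\bar B)\sim0$. If $|G|>c(n,N)$, then a subgroup of index at most $c(n,N)$ preserves a rationally connected log canonical place of $(X,B)$.
\end{introthm}

The idea is the following. If a divisor $E$ over $X$ is fixed pointwise by $e$ elements of $G$, then its log discrepancy is an integer multiple of $e/N$. So $E$ is a log canonical place as soon as $a_E(X)<e/N$, an inequality in which $B$ does not appear. On a bounded Fano variety, a large group contains an element close to the identity. This element lies on a one-parameter subgroup, whose weight valuation satisfies the inequality. The general case follows by induction along a Mori fiber space.

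Since the place is rationally connected, we may apply the theorem to it again. After at most $n$ repetitions, we reach a log canonical center which is fixed pointwise by a subgroup of bounded index. A toric computation then gives Theorem~\ref{thm:main}.

\subsection{Relation to earlier work}
To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that of~\cite{Mor21}. It shows that finite groups act almost trivially on dual complexes, and it transports this information along $\pp^1$-links (\S\S4--5 there). It constructs models of a fibration with matching dual complexes (\S2), and it treats minimal centers which are not rationally connected through a fibration over a $K$-trivial base (\S3 and \S7). It also relies on the Jordan property for Fano type varieties and on the study of automorphism groups of bounded pairs in~\cite{Mor20}. None of this is needed here, and we use no result of~\cite{Mor21}. The deep results that we quote are general ones, all of which are used in~\cite{Mor21} as well: the minimal model program, the boundedness of Fano varieties and of complements, and the canonical bundle formula. The only theorem on the structure of finite groups that we quote is Jordan's.

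Several ideas are borrowed. Taking a complement on the quotient and restricting to an invariant divisor is the strategy of~\cite{Mor21}. The principle that a large finite group acting on a bounded Fano variety gives rise to a torus comes from~\cite{Mor20,Mor21}; Lemma~\ref{lem:pigeon} is an elementary and quantitative form of it. Our induction is modelled on that of~\cite{PS16}, with log canonical places in the role of subvarieties. Rationally connected divisors are lifted by the tie-breaking and connectedness method of~\cite{Kol07,HM07,HX09,Xu14}. Denominators on the base of a fibration are bounded by the method of~\cite[Proposition 6.3]{Bir19} and~\cite[Theorem 1.5]{FM20}.

\section{Preliminaries}

In this section, we fix the notation, state the results that we quote, and prove some lemmas of a standard nature. The ground field $\kk$ is algebraically closed of characteristic zero. Varieties are irreducible and quasi-projective, and divisors have rational coefficients. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\oo_X=\oo_Z$. It is a \emph{fibration} if $\dim Z<\dim X$. A prime divisor $E$ over $X$ is identified with its valuation $\ord_E$. We call it rationally connected if the projective models of $\kk(E)$ are so.

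\subsection{Generalized pairs and finite actions}
We use generalized pairs $(X,B+M)$ as in~\cite{BZ16}: $B$ is effective, $M$ is a nef b-divisor, and $K_X+B+M_X$ is $\qq$-Cartier. The log pullback to a model $W\to X$ is written $K_W+B_W+M_W$, and $a_E(X,B+M)=1-{\rm coeff}_E(B_W)$ is the log discrepancy. We abbreviate generalized log canonical and generalized klt to glc and gklt. An \emph{lc place} is a prime divisor over $X$ with log discrepancy zero. The generalized pair is \emph{Calabi--Yau} if it is projective and glc, and $K_X+B+M_X\sim_\qq0$.

A \emph{log smooth model} is a projective birational morphism $W\to X$ such that $W$ is smooth, $M$ descends on $W$, and $B_W$ has snc support. Its \emph{strata} are $W$ itself and the irreducible components of intersections of prime divisors with coefficient one in $B_W$. In the glc case, the strata other than $W$ are exactly the centers on $W$ of the lc places. A \emph{log resolution} is a log smooth model such that $B_W$ and the exceptional divisors together have snc support, and which carries an exceptional divisor $D\geq0$ with $-D$ ample over $X$. By Hironaka's theorem, every projective birational model is dominated by a log resolution, which can be chosen equivariant for a given finite group.

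Let a finite group $G$ act faithfully on $X$, and set $\bar X=X/G$. If $S$ is an invariant divisor, or the base of an equivariant morphism, then $G_S$ denotes the quotient of $G$ acting faithfully on $S$. The \emph{inertia group} of a prime divisor $E$ over $X$ consists of the elements which preserve $E$ and act trivially on $\kk(E)$. It is cyclic, and we denote its order by $e_G(E)$. The restriction of $\ord_E$ to $\kk(\bar X)$ is $e_G(E)\ord_{\bar E}$ for a prime divisor $\bar E$ over $\bar X$. If $(X,B+M)$ is the log pullback of $(\bar X,\bar B+\bar M)$, then the Hurwitz formula gives
\begin{equation}\label{eq:hurwitz}
a_E(X,B+M)=e_G(E)\,a_{\bar E}(\bar X,\bar B+\bar M);
\end{equation}
see the proof of~\cite[Proposition 5.20]{KM98}.

\begin{definition}
A \emph{$G$-pair} is a glc generalized pair $(X,B+M)$ with a faithful action of a finite group $G$ on $X$ that preserves all log discrepancies. It is \emph{$N$-integral} if
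\[
N\,a_E(X,B+M)\in e_G(E)\,\zz\quad\text{for every prime divisor $E$ over $X$.}
\]
This condition depends only on the log discrepancies, and it is inherited by subgroups of $G$.
\end{definition}

\begin{definition}
Let $Y\to U$ be a contraction and $u\in U$. An \emph{$N$-complement} of $(Y,B+M)$ over $u$ is a glc pair $(Y,B^++M)$, defined over a neighborhood of $u$, such that $B^+\geq B$, $N(K_Y+B^++M_Y)\sim0$, and $NM$ is Cartier on a model where it descends. A \emph{$G$-equivariant $N$-complement} is the log pullback of an $N$-complement of the quotient.
\end{definition}

The log discrepancies of an $N$-complement lie in $\frac1N\zz$. By~\eqref{eq:hurwitz}, a $G$-equivariant $N$-complement is an $N$-integral $G$-pair.

\subsection{Quoted results}
We use the minimal model program of~\cite{BCHM10}, including its equivariant form (see~\cite{Pro21} and~\cite[\S2]{PS16}), and the negativity lemma~\cite[Lemma 3.39]{KM98}. A klt log Fano variety is rationally connected~\cite{Zha06,HM07}. So is the total space of a dominant morphism with rationally connected base and general fiber~\cite{GHS03}. We also need three theorems.

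\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm:bab}
For each $n$ there are positive integers $m,\ell,q$ with the following property. Let $V$ be a terminal Fano variety of dimension at most $n$ over an algebraically closed field of characteristic zero. Then $-mK_V$ is a very ample Cartier divisor, $h^0(-mK_V)\leq\ell$, and in the corresponding embedding $V$ is cut out set-theoretically by forms of degree $q$.
\end{theorem}

The last assertion holds because a projective variety of degree at most $q$ is an intersection of hypersurfaces of degree $q$. The constants do not depend on the field, by the Lefschetz principle.

\begin{theorem}[{\cite[Theorem 1.2]{FM20}, extending~\cite{Bir19}}]\label{thm:comp}
Let $n,p$ be positive integers and let $\Lambda\subset\qq$ be a DCC set with rational accumulation points. There is a positive integer $N=N(n,p,\Lambda)$ with the following property. Let $Y\to U$ be a Fano type contraction with $\dim Y=n$. Let $(Y,B+M)$ be glc, with the coefficients of $B$ in $\Lambda$ and with $pM$ Cartier on a model where it descends. If $-(K_Y+B+M_Y)$ is nef over $U$, then $(Y,B+M)$ has an $N$-complement over every point of $U$.
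\end{theorem}

\begin{theorem}[{Canonical bundle formula, \cite[Theorem 1.4]{Fil20}}]\label{thm:cbf}
Let $(X,B+M)$ be Calabi--Yau and let $X\to Z$ be a contraction with $\dim Z>0$. There is a Calabi--Yau generalized pair $(Z,B_Z+M_Z)$ such that, for every prime divisor $T$ over $Z$,
\begin{equation}\label{eq:cbf}
a_T(Z,B_Z+M_Z)=\min\Big\{\tfrac1\mu\,a_E(X,B+M)\ \Big|\ \ord_E|_{\kk(Z)}=\mu\ord_T,\ \mu>0\Big\}.
\end{equation}
\end{theorem}

The right side of~\eqref{eq:cbf} is the log canonical threshold over the generic point of $T$. Thus~\eqref{eq:cbf} is the usual definition of the discriminant.

\subsection{Adjunction and linearization}
We first check that $N$-integrality is preserved by adjunction.

\begin{lemma}\label{lem:adj}
Let $(X,B+M)$ be an $N$-integral $G$-pair. Let $S$ be the normalization of a $G$-invariant projective component of $\lfloor B\rfloor$ with $(K_X+B+M_X)|_S\sim_\qq0$. Then adjunction gives an $N$-integral Calabi--Yau $G_S$-pair $(S,B_S+M_S)$. If $W$ is an equivariant log smooth model of $X$, then the strict transform $S_W$ is an equivariant log smooth model of $S$, and its strata are strata of $W$.
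\end{lemma}

\begin{proof}
The generalized pair on $S$ is the pushforward of $(B_W-S_W)|_{S_W}$ and $M_W|_{S_W}$. Its boundary is effective by~\cite[Definition 4.7 and Remark 4.8]{BZ16}. So only $N$-integrality needs a proof. We claim that a $G$-pair is $N$-integral if and only if
\begin{itemize}
\item[$(*)$] $NB_W$ is integral, and the stabilizer of each closed point $w\in W$ acts trivially on the fiber at $w$ of $\mathcal L=\omega_W^{\otimes N}(NB_W)$.
\end{itemize}
This suffices, as the residue isomorphism is equivariant and carries $(*)$ from $W$ to $S_W$.

Both conditions imply that $NB_W$ is integral. Let $E$ be a prime divisor, of log discrepancy $a$, on a higher equivariant smooth model. At a general point of $E=\{y_1=0\}$, the pullback of $\mathcal L$ is generated by
\[
y_1^{Na}\Big(\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_n\Big)^{\otimes N}.
\]
A generator of the inertia group acts on this fiber by $\zeta^{Na}$, where $\zeta$ is a primitive $e_G(E)$-th root of unity. So it acts trivially if and only if $e_G(E)$ divides $Na$. It remains to see that any $g$ fixing a point $w$ lies in the inertia group of a divisor with center $w$. Choose coordinates at $w$ in which $g={\rm diag}(\xi^{k_1},\dots,\xi^{k_n})$ with $k_i\in\zz_{>0}$, and take the weighted blow-up with weights $k_i$.
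\end{proof}

\begin{lemma}\label{lem:lin}
Let a finite group $A$ act faithfully on a smooth variety $W$, preserving each component of an snc divisor $D_1+\dots+D_s$. Assume that $A$ fixes pointwise a component $Z$ of $D_1\cap\dots\cap D_s$. Then there are characters $\chi_i\colon A\to\kk^*$ and local equations $y_i\in\oo_{W,\eta_Z}$ of the $D_i$ with $gy_i=\chi_i(g)y_i$. Moreover, $\widehat{\oo}_{W,\eta_Z}=\kk(Z)[[y_1,\dots,y_s]]$ with $A$ acting trivially on the coefficients. In particular, $(\chi_1,\dots,\chi_s)$ embeds $A$ in $\gm^s$.
\end{lemma}

\begin{proof}
The group acts trivially on $\kk(Z)$. Hence it acts on the conormal line of $D_i$ at $\eta_Z$ by a character $\chi_i$. Take for $y_i$ the $\chi_i$-isotypic part of any local equation. The invariants of $\widehat{\oo}_{W,\eta_Z}$ form a complete local ring, whose residue field is $\kk(Z)$ by averaging. Choose a coefficient field containing $\kk$ inside this ring.
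\end{proof}

\subsection{Birational models}
This subsection contains all our uses of the minimal model program.

\begin{lemma}\label{lem:mfs}
Let $(X,B+M)$ be a rationally connected Calabi--Yau $G$-pair of positive dimension. It is equivariantly birational to a Calabi--Yau $G$-pair $(X',B'+M)$ with the same log discrepancies, such that $X'$ is terminal, $a_E(X,B+M)\leq a_E(X')$ for all $E$, and there is an equivariant fibration $X'\to Z$ with $-K_{X'}$ ample over $Z$.
\end{lemma}

\begin{proof}
The equivariant MMP of a resolution over $X$ gives a terminal model $X_1\to X$ with $K_{X_1}$ nef over $X$. Let $h\colon W\to X_1$ be a log smooth model of $(X,B+M)$ dominating $X_1$. The divisor $K_W+B_W-h^*K_{X_1}\equiv-M_W-h^*K_{X_1}$ is anti-nef over $X$ and pushes forward to $B\geq0$. By the negativity lemma it is effective, that is, $a_E(X,B+M)\leq a_E(X_1)$ for all $E$.

As $X_1$ is terminal and uniruled, its equivariant MMP ends with a Mori fiber space $X'\to Z$, and $a_E(X_1)\leq a_E(X')$. In particular, $B'=\sum_{E\subset X'}(1-a_E(X,B+M))E$ is effective. The relation $K+B+M\sim_\qq0$ passes to $X'$ through a common resolution, so the log discrepancies are unchanged.
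\end{proof}

The next lemma contracts a prescribed divisor and leaves its complement untouched. A subscript $Y$ denotes the pushforward to $Y$.

\begin{lemma}\label{lem:contract}
Let $g\colon W\to U$ be a contraction with $W$ smooth, and let $H$ be a divisor ample over $U$. Let $\Gamma$ be a divisor and $P$ a reduced divisor, which together have snc support. Assume that:
\begin{enumerate}
\item[(a)] $-(K_W+\Gamma)$ is ample over $U$;
\item[(b)] the coefficients of $\Gamma$ are less than one, except possibly for one component $S\not\subset P$ with coefficient one;
\item[(c)] $\Gamma$ is effective on $W\setminus P$, and $g_*\oo_{W\setminus P}=\oo_U$.
\end{enumerate}
Set $Y=\Proj_U\bigoplus_{j\geq0}g_*\oo_{W\setminus P}(jkH)$, where $kH$ is integral and $k>0$. Then $Y\to U$ is a Fano type contraction, $W\setminus P$ is an open subset of $Y$ whose complement has codimension at least two, and $H_Y$ is ample over $U$. Moreover, there is a boundary $\Theta\geq\Gamma_Y$ such that $-(K_Y+\Theta)$ is ample over $U$ and $(Y,\Theta)$ is plt with $\lfloor\Theta\rfloor=S$, or klt if there is no $S$.
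\end{lemma}

\begin{proof}
Choose $P'\geq0$ with support $P$ such that the coefficients of $\Gamma+P'$ along $P$ lie in $[0,1)$. For small $\delta>0$, add to $\Gamma+P'-\delta S$ a general effective divisor in the ample class $-(K_W+\Gamma)+\delta S$. We get a klt pair $(W,\Psi)$ with $\Psi$ big over $U$ and $K_W+\Psi\sim_{\qq,U}P'$. By~\cite{BCHM10}, an MMP for this pair over $U$ ends with a $\qq$-factorial model $Y_0$ on which $P'_{Y_0}$ is semiample over $U$. Each step is $P'$-negative, so $W\setminus P$ is an open subset of $Y_0$. By (c), the sections of multiples of $P'_{Y_0}$ are functions on $U$. Hence $P'_{Y_0}=0$. It follows that $W\setminus P$ meets every divisor of $Y_0$, and that $Y_0$ is of Fano type over $U$.

Thus the big divisor $H_{Y_0}$ has an ample model over $U$. This model is $Y$, and $Y_0\dashrightarrow Y$ extracts no divisors. The sections that extend to $W$ already embed $W\setminus P$. So $W\setminus P\to Y$ is an injective birational morphism to a normal variety, hence an open immersion.

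For small $\lambda>0$, take general effective divisors $D_1\sim_{\qq,U}-(K_W+\Gamma)-\lambda H$ and $D_2\sim_{\qq,U}\lambda H$. As $K_W+\Gamma+D_1+D_2\sim_{\qq,U}0$, the pair $(Y,(\Gamma+D_1+D_2)_Y)$ has the same log discrepancies as $(W,\Gamma+D_1+D_2)$. They are positive except at $S$. Since $(D_2)_Y$ is effective and ample over $U$, we may take $\Theta=(\Gamma+D_1)_Y$. The same argument for $\Gamma-\delta S$ shows that $Y$ is of Fano type over $U$.
\end{proof}

\begin{corollary}\label{cor:extract}
Let $(X,B+M)$ be glc and let $(X,\Delta+M')$ be gklt with $\Delta\leq B$. Let $W$ be a log resolution of both. Let $E_1,\dots,E_r\subset W$ be exceptional lc places of $(X,B+M)$, and let $P$ be the sum of the other exceptional divisors. Then $W\setminus P$ is an open subset of a normal variety $Y$, projective and birational over $X$, with exceptional locus $E_1\cup\dots\cup E_r$. Any group that acts on $X$ and preserves each $E_i$ acts on $Y$.
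\end{corollary}

\begin{proof}
Let $D\geq0$ be exceptional with $-D$ ample over $X$, and let $d_i$ be its coefficient along $E_i$. Apply Lemma~\ref{lem:contract} with $U=X$, $H=-D$, and
\[
\Gamma=(1-\epsilon)B_W+\epsilon\Delta_W+\delta D,\qquad 0<\delta\ll\epsilon\ll1.
\]
Since $-\sum d_iE_i$ is ample on $Y$ over $X$, every contracted curve lies in $\bigcup E_i$. The graded pieces of the algebra defining $Y$ are the ideals $\{\varphi\in\oo_X\mid\ord_{E_i}\varphi\geq jkd_i\text{ for all }i\}$, which are invariant.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $g\colon Y\to U$ be a contraction. Let $(Y,\Theta)$ be plt with $S=\lfloor\Theta\rfloor$ prime and $-(K_Y+\Theta)$ ample over $U$. Let $Y'\to Y$ be the quotient of a normal variety by a finite group, and let $Y'\to U'\to U$ be the Stein factorization. Assume that the log pullback $(Y',\Theta')$ has $\Theta'\geq0$, and that the preimage $T\subset U'$ of $g(S)$ is irreducible. Then the preimage $S'\subset Y'$ of $S$ is irreducible and normal, and the general fiber of $S'\to T$ is rationally connected.
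\end{lemma}

\begin{proof}
By~\eqref{eq:hurwitz}, the pair $(Y',\Theta')$ is plt with $\lfloor\Theta'\rfloor=S'$. So the components of $S'$ are normal and disjoint~\cite[Proposition 5.51]{KM98}, and each of them maps onto $T$. Since $-(K_{Y'}+\Theta')$ is ample over $U'$, the non-klt locus $S'$ has connected fibers over $U'$ by the Koll\'ar--Shokurov theorem~\cite[Theorem 17.4]{Kol92}. Hence $S'$ is irreducible. By adjunction, the general fiber of $S'\to T$ is a klt log Fano variety.
\end{proof}

\section{Finite actions on Fano fibrations}

In this section, we produce invariant divisors over the total space of a Fano fibration. We first treat groups that act along the fibers, and then we lift divisors from the base.

\subsection{Actions along the fibers}
The following lemma is the source of all the lc places in Theorem~\ref{thm:intro-place}.

\begin{lemma}\label{lem:pigeon}
For positive integers $n$ and $N$ there is a constant $b=b(n,N)$ with the following property. Let $X\to Z$ be a fibration, with $X$ terminal of dimension $n$ and $-K_X$ ample over $Z$. Let $G$ be a finite group of automorphisms of $X$ over $Z$ with $|G|>b$. Then there are a subgroup $A\leqslant G$ of index at most $b$ and an $A$-invariant prime divisor $E$ over $X$ such that
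\[
a_E(X)<\frac{e_A(E)}{N}
\]
and $X$ is birational to $E\times\pp^1$.
\end{lemma}

\begin{proof}
Let $V$ be the generic fiber, a variety over $F=\kk(Z)$. Let $m,\ell,q$ be as in Theorem~\ref{thm:bab}, whose conclusions descend from the algebraic closure of $F$ to $F$. Let $J$ be the Jordan constant of ${\rm GL}_\ell$ in characteristic zero. Set $Q=2\max\{q,N\}$ and $b=JQ^\ell$. Fix an isomorphism $\mathbf e$ from $\qq/\zz$ to the roots of unity of $\kk$.

\medskip
\noindent\emph{Step 1: An element close to the identity.}
The group $G$ acts faithfully and $F$-linearly on $H^0(V,-mK_V)$. So it has an abelian subgroup $A$ of index at most $J$, and $|A|>Q^\ell$. As $F$ contains all roots of unity, there is a basis $\sigma_1,\dots,\sigma_h$ of eigenvectors for $A$, with $h\leq\ell$. This embeds $A$ in $(\qq/\zz)^h$. Divide $[0,1)^h$ into $Q^h$ half-open cubes of side $1/Q$. Two elements of $A$ lie in the same cube. Their quotient $g\neq1$ satisfies
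\[
g\sigma_j=\mathbf e(\lambda_j)\sigma_j,\qquad\lambda_j\in\qq,\quad|\lambda_j|<1/Q.
\]

\medskip
\noindent\emph{Step 2: A one-parameter subgroup through $g$.}
Give $\sigma_j$ the weight $\lambda_j$. The weights of two monomials of degree $q$ differ by less than $2q/Q\leq1$. Hence, on forms of degree $q$, the eigenspaces of $g$ are exactly the weight spaces. The space of forms of degree $q$ vanishing on $V$ is $g$-invariant, so it is a sum of weight spaces. Therefore $V$ is preserved by the action of $\gm$ on $\pp^{h-1}_F$ with weights proportional to the $\lambda_j$.

Call a rational function on $V$ homogeneous if it is semi-invariant for this action, and scale its weight so that $\sigma_i/\sigma_j$ has weight $\lambda_i-\lambda_j$. Then $g$ multiplies a function of weight $\lambda$ by $\mathbf e(\lambda)$. The weights form a group $s\zz$ with $s\in\qq_{>0}$; it is nonzero because $g\neq1$. Let $L$ be the field of functions of weight zero, and let $t$ have weight $s$. Homogeneous functions generate $F(V)$, and those of distinct weights are linearly independent. Thus
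\[
\kk(X)=F(V)=L(t),\qquad\text{with $t$ transcendental over $L$.}
\]
Let $E$ and $E_\infty$ be the divisors $t=0$ and $t=\infty$ of $\pp^1_L$. We have $\kk(E)=L$. Since $A$ preserves weights, it preserves $E$. The element $g$ acts trivially on $L$ and multiplies $t$ by $\mathbf e(s)$. Its order is therefore the denominator of $s$, and
\begin{equation}\label{eq:inertia}
e_A(E)\geq1/s.
\end{equation}

\medskip
\noindent\emph{Step 3: The log discrepancy of $E$.}
Let $\eta$ be a nonzero differential form of top degree of $L$ over $F$, and write
\[
\sigma_j=\varphi_j\cdot(\eta\wedge dt/t)^{\otimes(-m)},\qquad\varphi_j\in F(V).
\]
The divisors of $\sigma_j$ and of $\eta\wedge dt/t$ on $V$ are $\gm$-invariant, so $\varphi_j$ is homogeneous. Hence $\ord_{E_\infty}\varphi_j=-\ord_E\varphi_j$ and $\ord_E(\varphi_i/\varphi_j)=(\lambda_i-\lambda_j)/s$. The $\sigma_j$ generate $\oo_V(-mK_V)$, and $\eta\wedge dt/t$ has simple poles along $E$ and $E_\infty$. This gives $m\,a_E(X)=-\min_j\ord_E\varphi_j$, and likewise for $E_\infty$. Adding the two formulas and using~\eqref{eq:inertia}, we get
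\[
a_E(X)+a_{E_\infty}(X)=\frac{\max_j\lambda_j-\min_j\lambda_j}{ms}<\frac{2}{Qs}\leq\frac{e_A(E)}{N}.
\]
Since $a_{E_\infty}(X)>0$, the lemma follows.
\end{proof}

\subsection{Actions on the base}
Both parts of the next proposition are read off from a single model with irreducible special fiber.

\begin{proposition}\label{prop:lift}
For positive integers $n$ and $N$ there is a positive integer $N'=N'(n,N)$ with the following property. Let $(X,B+M)$ be an $N$-integral Calabi--Yau $G$-pair, with $X$ terminal of dimension $n$. Let $X\to Z$ be an equivariant fibration with $\dim Z>0$ and $-K_X$ ample over $Z$. Then:
\begin{enumerate}
\item the generalized pair $(Z,B_Z+M_Z)$ of Theorem~\ref{thm:cbf} is an $N'$-integral $G_Z$-pair;
\item if $(Z,B_Z+M_Z)$ has a $G$-invariant rationally connected lc place, then so does $(X,B+M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:cbf}, the log discrepancies of the base are invariant. Let $T$ be a prime divisor over $Z$. In proving (1) for $T$, we may replace $G$ by the stabilizer of $T$. So for both parts we assume that $T$ is $G$-invariant. Set
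\[
t=a_T(Z,B_Z+M_Z)/e_{G_Z}(T).
\]

\medskip
\noindent\emph{Step 1: We pass to the quotient.}
Define $\bar a(\bar E)=a_E(X,B+M)/e_G(E)\in\frac1N\zz_{\geq0}$. For a normal birational model $W$ of $\bar X$, put
\[
\bar B_W=\sum_{\bar E\subset W}(1-\bar a(\bar E))\bar E,\qquad\bar M_W=-(K_W+\bar B_W).
\]
If $W_0$ is an equivariant log smooth model of $X$, then $-(K_{W_0}+B_{W_0})$ is nef. By the Hurwitz formula, $\bar M$ descends on $W_0/G$ and is nef there. So $(\bar X,\bar B+\bar M)$ is a Calabi--Yau generalized pair with log discrepancies $\bar a$. The divisor $N\bar M_W$ is integral, hence Cartier if $W$ is smooth. Let $R$ be the branch divisor, so that $K_X$ is the pullback of $K_{\bar X}+R$. Then $0\leq R\leq\bar B$, the pair $(\bar X,R)$ is klt, and $-(K_{\bar X}+R)$ is ample over $\bar Z=Z/G$. The morphism $\bar X\to\bar Z$ is a fibration.

Choose an equivariant normal model $Z'\to Z$ on which $T$ is a divisor. Let $U\subset Z'/G$ be a smooth affine neighborhood of the generic point of $\bar T$. Let $V$ be the normalization of the main component of $\bar X\times_{\bar Z}U$. Take a resolution $W\to V$ on which $\bar M$ descends, with an exceptional divisor $D\geq0$ that is anti-ample over $V$. Write $g\colon W\to U$ for the induced contraction, $F=g^*\bar T$, and $K_W+R_W$ for the pullback of $K_{\bar X}+R$. We may assume that $\bar B_W$, $R_W$, $F$, and the exceptional divisors are supported on an snc divisor $\Sigma$. After shrinking $U$, every component of $F$ dominates $\bar T$, and every vertical prime divisor which lies in $\Sigma$ or ramifies in $\kk(X)$ is a component of $F$.

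If $\ord_E|_{\kk(Z)}=\mu\ord_T$, then $e_G(E)\ord_{\bar E}F=\mu\,e_{G_Z}(T)$. So~\eqref{eq:cbf} says that $t$ is the minimum of $\bar a(\bar E)/\ord_{\bar E}F$ over the divisors $\bar E$ lying over $\bar T$. In other words, $\bar B_W+tF$ has coefficients at most one, and the set $I$ of components of $F$ along which it has coefficient one is nonempty.

\medskip
\noindent\emph{Step 2: We make the fiber over $\bar T$ irreducible.}
For small $\delta>0$, the divisor $C=R_W+\delta D$ has coefficients less than one, and $-(K_W+C)$ is ample over $U$. Add a multiple of $F$ to $C$ so that its largest coefficient along $I$ is one, attained at some $S\in I$. Then slightly lower its coefficients along $I\setminus\{S\}$. Ampleness is preserved. For small $\epsilon>0$, set
\[
\Gamma=(1-\epsilon)(\bar B_W+tF)+\epsilon C.
\]
Then $-(K_W+\Gamma)$ is ample over $U$, the coefficient of $S$ in $\Gamma$ is one, and all other coefficients are less than one.

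Let $P$ be the sum of the horizontal exceptional divisors of $W\to V$ and of the components of $F$ other than $S$. The horizontal divisors not in $P$ are divisors of $\bar X$, and $\Gamma\geq R\geq0$ along them. So $\Gamma$ is effective on $W\setminus P$. A local section of $g_*\oo_{W\setminus P}$ is regular on the generic fiber of $V\to U$, so it belongs to $\kk(U)$. It has no poles, because each prime divisor of $U$ is dominated by a prime divisor of $W$ not in $P$. Thus Lemma~\ref{lem:contract} applies, with any ample $H$. We obtain a Fano type contraction $Y\to U$ and a plt pair $(Y,\Theta)$. The pullback $F_Y$ of $\bar T$ is supported on $S$.

\medskip
\noindent\emph{Step 3: Proof of (1).}
The divisor $B^\sharp=\bar B_Y+tF_Y$ is the sum of $S$ and the horizontal part of $\bar B$. Its coefficients lie in $\frac1N\zz\cap[0,1]$. We have
\[
K_Y+B^\sharp+\bar M_Y=tF_Y,
\]
so $(Y,B^\sharp+\bar M)$ has the log discrepancies of $(W,\bar B_W+tF)$ and is glc. By Theorem~\ref{thm:comp}, it has an $N'$-complement $(Y,B^++\bar M)$ over a point of $\bar T$, where $N'$ depends only on $n$ and $N$. The effective divisor $B^+-B^\sharp$ is $\qq$-linearly trivial over $U$, so it is vertical. It does not contain $S$, whose coefficient is already one. So it vanishes over the generic point of $\bar T$, and there $N'tF_Y={\rm div}(\varphi)$ for a rational function $\varphi$. As $\varphi$ has no zeros or poles on the generic fiber, it belongs to $\kk(U)$. Hence $N't=\ord_{\bar T}\varphi\in\zz$.

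\medskip
\noindent\emph{Step 4: Proof of (2).}
Assume that $T$ is a rationally connected lc place. Then $t=0$, so $\bar a(S)=0$. Let $Y'$ be the normalization of $Y$ in $\kk(X)$. The Stein factorization of $Y'\to U$ passes through the preimage of $U$ in $Z'$, where the preimage of $\bar T$ is $T$. The cover $Y'\to Y$ is unramified along vertical divisors other than $S$, and $\Theta\geq R$ along horizontal divisors. So the log pullback of $(Y,\Theta)$ has effective boundary. By Lemma~\ref{lem:cover}, the preimage $S'$ of $S$ is irreducible, hence $G$-invariant, and its general fiber over $T$ is rationally connected. Thus $S'$ is rationally connected by~\cite{GHS03}. It is an lc place since $\bar a(S)=0$.
\end{proof}

\section{Rationally connected Calabi--Yau pairs}

In this section, we prove Theorem~\ref{thm:intro-place} for generalized pairs, and then we iterate it.

\begin{theorem}\label{thm:place}
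There is a constant $c_1=c_1(n,N)$ with the following property. Let $(X,B+M)$ be a rationally connected $N$-integral Calabi--Yau $G$-pair of dimension $n$. If $|G|>c_1$, then a subgroup of index at most $c_1$ preserves a rationally connected lc place.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ the group is trivial, and we take $c_1=1$. For $n>0$, let $b$ and $N'$ be as in Lemma~\ref{lem:pigeon} and Proposition~\ref{prop:lift}. Set $c'=\max_{d<n}c_1(d,N')$ and $c_1=bc'$. We replace $X$ by the model $X\to Z$ of Lemma~\ref{lem:mfs}.

Suppose that $|G_Z|>c'$. Then $\dim Z>0$, and $(Z,B_Z+M_Z)$ is a rationally connected $N'$-integral Calabi--Yau $G_Z$-pair by Proposition~\ref{prop:lift}(1). By induction, a subgroup of $G_Z$ of index at most $c'$ preserves a rationally connected lc place. We conclude by applying Proposition~\ref{prop:lift}(2) to the preimage of this subgroup in $G$.

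Suppose that $|G_Z|\leq c'$. Then the kernel of $G\to G_Z$ has order greater than $b$. Lemma~\ref{lem:pigeon} gives a subgroup $A$ of index at most $bc'$ in $G$, and an $A$-invariant divisor $E$ with
\[
0\leq a_E(X,B+M)\leq a_E(X)<e_A(E)/N.
\]
By $N$-integrality, $a_E(X,B+M)=0$. The divisor $E$ is rationally connected because $X$ dominates it.
\end{proof}

\begin{theorem}\label{thm:stratum}
There is a constant $c_2=c_2(n,N)$ with the following property. Let $(X,B+M)$ be a rationally connected $N$-integral Calabi--Yau $G$-pair of dimension $n$, and let $W$ be an equivariant log smooth model. Then a subgroup of index at most $c_2$ fixes some stratum of $W$ pointwise.
\end{theorem}

\begin{proof}
Set $c_2(0,N)=1$ and $c_2(n,N)=c_1(n,N)\,c_2(n-1,N)$. If $|G|\leq c_1(n,N)$, take the trivial subgroup and the stratum $W$. Otherwise, a subgroup $H$ of index at most $c_1(n,N)$ preserves a rationally connected lc place $S$. Let $X'$ be the terminal model of Lemma~\ref{lem:mfs}. If $S$ is exceptional over $X'$, we extract it by Corollary~\ref{cor:extract}, with $\Delta=M'=0$. In either case, we get a Calabi--Yau $H$-pair $(Y,B_Y+M)$, with unchanged log discrepancies, on which $S$ is a divisor.

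Let $W'$ be an $H$-equivariant log smooth model of $Y$ that dominates $W$. By Lemma~\ref{lem:adj} and induction, a subgroup of $H$ of index at most $c_2(n-1,N)$ fixes pointwise a stratum of $W'$ contained in $S_{W'}$. This stratum is the center of an lc place. So its image in $W$ is a stratum, and it is fixed pointwise as well.
\end{proof}

\section{Toroidalization of finite actions}

In this section, we prove the toroidalization theorem for generalized pairs. Theorem~\ref{thm:main} is the case $\Delta=M=0$. As in~\cite{Mor21}, a $G$-equivariant generalized pair is the log pullback of a generalized pair on the quotient by $G$.

\begin{theorem}\label{thm:gen}
Let $n,p$ be positive integers and let $\Lambda\subset\qq$ be a DCC set with rational accumulation points. There is a positive integer $c=c(n,p,\Lambda)$ with the following property. Let $G\leqslant\Aut(X,x)$ be finite, and let $(X,\Delta+M;x)$ be a $G$-equivariant gklt singularity of dimension $n$, with quotient $(\bar X,\bar\Delta+\bar M;\bar x)$. Assume that the coefficients of $\Delta$ lie in $\Lambda$ and that $p\bar M$ is Cartier on a model where it descends. Then there are
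\begin{enumerate}
\item[(i)] a normal abelian subgroup $A\triangleleft G$, of index at most $c$ and of rank $r\leq n$,
\item[(ii)] a $G$-equivariant $c$-complement $(X,B+M)$ of $(X,\Delta+M)$, and
\item[(iii)] an $A$-equivariant projective birational morphism $\pi\colon Y\to X$,
\end{enumerate}
which satisfy (1)--(7) of Theorem~\ref{thm:main}, with $(X,B+M)$ in place of $(X,B)$.
\end{theorem}

The descending chain condition is left implicit in~\cite[Theorem 8.1]{Mor21}. It is a hypothesis of the theorem on complements used there, and it cannot be omitted (Example~\ref{ex:dcc}).

\begin{proof}
If $n=1$, then $X$ is smooth and $G$ is cyclic. We take $A=G$, $B=\{x\}$, and $Y=X$, and we use Lemma~\ref{lem:lin}. From now on $n\geq2$. We assume that $X$ is affine, and we shrink it equivariantly around $x$ when needed.

\medskip
\noindent\emph{Step 1: An invariant rationally connected divisor over $x$.}
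Let $V\to\bar X$ be a log resolution of $(\bar X,\bar\Delta+\bar M)$ on which $\mathfrak m_{\bar x}\oo_V=\oo_V(-F)$ is invertible. Let $D\geq0$ be exceptional and anti-ample. For small $\delta>0$, the divisor $L=F+\delta D$ is exceptional and anti-ample. Let $t>0$ be the largest number for which $\Gamma=\bar\Delta_V+tL$ has coefficients at most one. As $\delta$ is small, the coefficient one occurs only along components of $F$. After slightly increasing one coefficient of $L$, it occurs along exactly one component $S$.

Apply Lemma~\ref{lem:contract} to $V\to\bar X$, with $H=-L$ and with $P$ the sum of the exceptional divisors other than $S$. We obtain a Fano type morphism $\phi\colon X_1\to\bar X$ which extracts only $S$, and a plt pair $(X_1,\Theta)$ with $\Theta\geq\Gamma_{X_1}=\phi_*^{-1}\bar\Delta+S$. Let $X_1'\to X$ be the normalization of $X_1$ in $\kk(X)$. The log pullback of $(X_1,\Theta)$ has effective boundary because $\Delta\geq0$, and $x$ is the only point over $\bar x$. By Lemma~\ref{lem:cover}, the preimage $S'$ of $S$ is a $G$-invariant, normal, projective, rationally connected divisor with center $x$.

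\medskip
\noindent\emph{Step 2: The complement.}
The divisor
\[
K_{X_1}+\Gamma_{X_1}+\bar M_{X_1}=\phi^*(K_{\bar X}+\bar\Delta+\bar M_{\bar X})+tL_{X_1}
\]
is anti-ample over $\bar X$. Since $-L$ is nef, the negativity lemma gives $\ord_EL_{X_1}\leq\ord_EL$ for every $E$. Hence $a_E(X_1,\Gamma_{X_1}+\bar M)\geq a_E(V,\Gamma)\geq0$. The coefficients of $\Gamma_{X_1}$ lie in
\[
\{1\}\cup\Big\{1-\frac{1-\lambda}{e}\ \Big|\ \lambda\in(\Lambda\cup\{0\})\cap[0,1],\ e\in\zz_{>0}\Big\},
\]
which is a DCC set with rational accumulation points. By Theorem~\ref{thm:comp}, the generalized pair $(X_1,\Gamma_{X_1}+\bar M)$ has an $N$-complement over $\bar x$, where $N$ depends only on $n,p$, and $\Lambda$. We push it forward to $\bar X$ and pull it back to $X$. This gives a $G$-equivariant $N$-complement $(X,B+M)$ of $(X,\Delta+M)$ for which $S'$ is an lc place.

\medskip
\noindent\emph{Step 3: The subgroup.}
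Let $W$ be a $G$-equivariant log resolution of $(X,B+M)$ that dominates $X_1'$. Apply Lemma~\ref{lem:adj} to $S'\subset X_1'$, and then apply Theorem~\ref{thm:stratum}. We find a stratum $Z_0\subset S'_W$ of $W$ which is fixed pointwise by a subgroup of index at most $c_2=c_2(n-1,N)$. Let $D_1,\dots,D_s$ be the divisors with coefficient one in $B_W$ that contain $Z_0$. Here $s\leq n$ is the codimension of $Z_0$. A subgroup of index at most $n!\,c_2$ in $G$ fixes $Z_0$ pointwise and preserves each $D_i$. Let $A$ be the intersection of its conjugates. Then $A$ is normal, of index at most $(n!\,c_2)!$. We set $c=N\cdot(n!\,c_2)!$.

By Lemma~\ref{lem:lin}, the group $A$ acts on local equations $y_1,\dots,y_s$ of the $D_i$ through characters $\chi_i$, which embed it in $\gm^s$. So $A$ is abelian of rank $r\leq s$. This proves (i) and (ii). If $r=0$, we take $Y=X$. We assume from now on that $r\geq1$.

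\medskip
\noindent\emph{Step 4: A fixed stratum of codimension $r$.}
Let $g_1,\dots,g_r$ generate $A$, and let $\zeta$ be a primitive $|A|$-th root of unity. Write $\chi_i(g_j)=\zeta^{w_{ji}}$. The vectors $w_j=(w_{j1},\dots,w_{js})$ may be changed modulo $|A|\zz^s$. So we may assume that they have positive entries and are linearly independent. Choose a projective regular subdivision of the orthant $\mathbb R^s_{\geq0}$ in which the cone spanned by the $w_j$ is a union of cones. Let $\tau$ be one of these cones with $\dim\tau=r$.

Let $W'\to W$ be the corresponding toroidal modification of $(W,D_1+\dots+D_s)$; see~\cite{KKMS73}. It is $A$-equivariant, and $W'$ is again a log resolution of $(X,B+M)$. The rays of $\tau$ define divisors $E_1,\dots,E_r\subset W'$, whose valuations are monomial in the $y_i$ with positive weights. So the $E_i$ are $A$-invariant lc places. Their center is $Z_0$ on $W$ and $x$ on $X$; in particular, they are exceptional over $X$. The cone $\tau$ defines a component $Z$ of $E_1\cap\dots\cap E_r$, with function field
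\[
\kk(Z)=\kk(Z_0)\big(y^u\mid u\in\tau^\perp\cap\zz^s\big).
\]
The linear span of $\tau$ contains each $w_j$. Hence $g_jy^u=\zeta^{\langle u,w_j\rangle}y^u=y^u$ for $u\in\tau^\perp\cap\zz^s$, and $A$ acts trivially on $Z$. By Lemma~\ref{lem:lin}, conditions (2)--(7) hold on $W'$.

\medskip
\noindent\emph{Step 5: The model $Y$.}
Apply Corollary~\ref{cor:extract} to $E_1,\dots,E_r\subset W'$ and the gklt pair $(X,\Delta+M)$. We get an $A$-equivariant projective birational morphism $\pi\colon Y\to X$ that satisfies (1). The exceptional divisors of $W'$ have simple normal crossings and $Z$ has codimension $r$, so only $E_1,\dots,E_r$ contain $Z$. Therefore $W'\dashrightarrow Y$ is an isomorphism at $\eta_Z$, and (2)--(7) hold on $Y$.
\end{proof}

\section{Examples and questions}

We close with two examples about the hypotheses, and with a question about the constants.

\begin{example}\label{ex:dcc}
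Theorem~\ref{thm:gen} needs the descending chain condition, even for the trivial group. The only accumulation point of $\Lambda=\{1/k\mid k\geq2\}$ is zero. Let $\Delta=\frac1k(L_1+\dots+L_k)$, where the $L_i$ are distinct lines through the origin of $\mathbb A^2$. The pair $(\mathbb A^2,\Delta)$ is klt. If $B\geq\Delta$ and $cB$ is integral, then $B$ has multiplicity at least $k/c$ at the origin. So there is no $c$-complement when $k>2c$.
\end{example}

\begin{example}
In Theorem~\ref{thm:place}, the existence of an lc place cannot replace the assumption that $G$ is large. If $C\subset\pp^2$ is a smooth cubic, then the only lc place of $(\pp^2,C)$ is the elliptic curve $C$. For a pair without rationally connected lc places, the theorem says that $|G|\leq c_1$. In the gklt case, this recovers~\cite[Theorem 3.1]{Mor21}.
\end{example}

Our constant $c(n)$ is an explicit function of Jordan's constants and of the constants in Theorems~\ref{thm:bab} and~\ref{thm:comp}.

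\begin{question}
Can the index of $A$ in Theorem~\ref{thm:main} be bounded explicitly without first making these two theorems effective?
\end{question}

\end{document}
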